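\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\chb{{\rm Dome}(\Omega)}
\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\Hp{\mathbb{H}^2}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Area}{Area}

\title[Visual area and the nearest point retraction]{Visual area and the
quasi-isometry constants of the nearest point retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Thurston distance between two points of a hyperbolic domain
is at most $\pi d+5.68$, where $d$ is the distance between their images on the
dome. In a simply connected domain it is at most $(1+\frac{\pi}{2})d+\pi$.
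Bridgeman and Canary had obtained multiplicative constants of about $8.49$ and
$4.56$, and we show that neither can be lowered to $2.453$. We also determine
all possible additive constants: these are the numbers $C\ge\pi$ for simply
connected domains and the numbers $C>\pi$ in general.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the distortion of the nearest point retraction
$r:\Omega\to\chb$ from a hyperbolic domain $\Omega\subset\rs$ to the boundary
of the hyperbolic convex hull of its complement. With respect to the Poincar\'e
metric $\rho$, this map is a quasi-isometry if $\Omega$ is simply connected
(Bishop \cite{bishop}) or, more generally, uniformly perfect (Marden and
Markovic \cite{MM}). Bridgeman and Canary \cite{BC10} discovered that no
hypothesis is needed if one uses the Thurston metric $\tau$ instead. They
proved that $r$ is then 1-Lipschitz and that
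\begin{equation}\label{qi}
d_\tau(z,w)\le K\,d_{\chb}(r(z),r(w))+C\qquad\text{for all }z,w\in\Omega,
\end{equation}
with $(K,C)\approx(8.49,7.12)$ in general and $(K,C)\approx(4.56,8.05)$ for
simply connected domains. In \cite[Section 10]{BC10} they ask for the best
constants.

We settle this question for the additive constant. We determine the
multiplicative constant to within a factor of $1.05$ for simply connected
domains, and to within a factor of $1.29$ in general.

\begin{theorem}\label{main}
If $\Omega\subset\rs$ is a hyperbolic domain and $z,w\in\Omega$, then
$$d_\tau(z,w)\le \pi\,d_{\chb}(r(z),r(w))+C_0,$$
where $C_0=2+2\log(2\pi)<5.68$. If $\Omega$ is simply connected, then
$$d_\tau(z,w)\le\left(1+\frac{\pi}{2}\right)d_{\chb}(r(z),r(w))+\pi.$$
\end{theorem}

For points whose images are close, we have an estimate in which the first two
terms are sharp.

\begin{theorem}\label{small}
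If $\Omega\subset\rs$ is a hyperbolic domain, $z,w\in\Omega$ and
$d_{\chb}(r(z),r(w))\le L$, then
$$d_\tau(z,w)\le\pi+\sqrt L+5L.$$
Moreover, the supremum of $d_\tau(z,w)$ over all such $\Omega$, $z$ and $w$ is
$\pi+\sqrt L+O(L)$ as $L\to0$.
\end{theorem}

Let $K(C)\in[0,\infty]$ be the least $K$ for which (\ref{qi}) holds in every
hyperbolic domain, and let $K'(C)$ be the corresponding constant for simply
connected domains. Combining the two theorems with the examples in Section
\ref{examples}, we obtain:

\begin{corollary}\label{best}\mbox{}
\begin{enumerate}
\item $K(C)$ is finite if and only if $C>\pi$, and
$K(\pi+\eta)=\frac{1}{4\eta}+O(1)$ as $\eta\to0^+$.
\item $K'(C)$ is finite if and only if $C\ge\pi$, and in that case
$$2.453<K'(C)\le1+\frac\pi2<2.571.$$
\item If $C\ge C_0$, then $2.453<K(C)\le\pi$.
\end{enumerate}
\end{corollary}

The lower bound $2.453$ comes from the complement of a logarithmic spiral. We
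have not determined the exact multiplicative constant in either case.

The constants in \cite{BC10} come from bounds on the total bending $i(\alpha)$
along short geodesic arcs $\alpha$ in the dome. Bounds of this kind originate
in work of Bridgeman \cite{bridgeman}. For simply connected domains, the best
published one that we know of is due to Bridgeman, Canary and Yarmola
\cite[Theorem 3.1]{BCY}: an arc of length $L<2\sinh^{-1}(1)$ satisfies
$i(\alpha)\le\pi+2\sin^{-1}(\sinh(L/2))$. Cutting a long arc into pieces of
length $1.65$, which is nearly the best choice, gives
$i(\alpha)\le3.33L+\pi$, and hence (\ref{qi}) with $(K,C)=(4.33,\pi)$. We treat
a long arc as a whole and obtain the following bound.

\begin{theorem}\label{bending}
If $\Omega$ is a simply connected hyperbolic domain and $\alpha$ is a geodesic
arc of length $L$ in $\chb$, transverse to the bending lines, then
$$i(\alpha)\le\frac\pi2L+\pi.$$
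\end{theorem}

Epstein and Markovic \cite{EM05} found a logarithmic spiral whose dome has
long range average bending approximately $0.98\,\frac\pi2$. So the coefficient
in Theorem \ref{bending} is within about two percent of the optimal one.

The following table compares the pairs $(K,C)$.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\Omega$ simply connected & $\Omega$ arbitrary\\ \hline
Bridgeman--Canary \cite{BC10} & $(4.56,\ 8.05)$ & $(8.49,\ 7.12)$\\ \hline
consequence of \cite{BCY} & $(4.33,\ \pi)$ & \\ \hline
Theorem \ref{main} & $(1+\pi/2,\ \pi)$ & $(\pi,\ 5.68)$\\ \hline
necessary conditions & $K>2.453,\ C\ge\pi$ & $K>2.453,\ C>\pi$\\ \hline
\end{tabular}
\end{center}

\medskip

As in \cite{BC10}, the estimates carry over to the Poincar\'e metric and to
hyperbolic 3-manifolds.

\begin{corollary}\label{conseq}
The upper bounds in Theorems \ref{main} and \ref{small} hold with $d_\rho$ in
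place of $d_\tau$. For either metric, they also hold for the nearest point
retraction from a component $S$ of the conformal boundary of a non-elementary
hyperbolic 3-manifold to the corresponding boundary component of the convex
core. The constants $(1+\frac\pi2,\pi)$ apply if $S$ is incompressible.
\end{corollary}

\medskip\noindent{\bf Outline of paper:}
Our proofs measure area on the sphere at infinity as it is seen by an observer
who travels along the dome. Section \ref{background} collects the formulas we
need. In Section \ref{area} we consider the maximum of the visual metrics based
at the points of a path of length $L$ from $r(z)$ to $r(w)$. Its area is at
most $2\pi L+4\pi$, while a length--area argument shows that it is at least
about $2d_\tau(z,w)$. This gives the constant $\pi$, with no need to separate
the thick and thin parts of the dome.

Section \ref{pairs} bounds the Thurston distance between points whose support
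planes meet. In Section \ref{sc} we prove Theorem \ref{bending}. In a simply
connected domain, each unit of bending sweeps out two units of new visual area,
and the observer loses at most $\pi$ units of area per unit of distance.
Section \ref{proofs} assembles the upper bounds, and Section \ref{examples}
contains the examples and the proof of Corollary \ref{best}.

\section{Support planes, visual metrics and the Thurston metric}
\label{background}

We regard $\Ht$ as a sheet of the hyperboloid $\la x,x\ra=-1$ in
$\mathbb R^{3,1}$ and denote its distance function by $d_h$. Fix $o\in\Ht$ and
identify $\rs$ with the unit sphere of null vectors $\xi$ such that
$\la o,\xi\ra=-1$. Until Section \ref{examples}, conformal metrics are
identified with their densities relative to this sphere, whose area and length
measures are denoted $dA$ and $d\mathcal H^1$.

The {\em visual metric} based at $x\in\Ht$ is
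$$\sigma_x(\xi)=-\frac{1}{\la x,\xi\ra}.$$
If $v_x(\xi)$ is the unit vector at $x$ pointing to $\xi$, then
$\sigma_x(\xi)\xi=x+v_x(\xi)$, and $v_x$ is an isometry from $(\rs,\sigma_x)$
to the unit tangent sphere at $x$. So the {\em visual area}
$\mu_x=\sigma_x^2\,dA$ has total mass $4\pi$. Along a path $x=x(t)$,
\begin{equation}\label{deriv}
\frac{d}{dt}\,\sigma_x(\xi)^2=2\la v_x(\xi),x'\ra\,\sigma_x(\xi)^2.
\end{equation}

An open round disk has the form $D=\{\xi\mid\la n,\xi\ra>0\}$ for a unique unit
spacelike vector $n$, its {\em normal}. Its boundary spans the plane
$P=n^\perp\cap\Ht$, and its Poincar\'e metric is $\rho_D(\xi)=1/\la n,\xi\ra$.
For $x\in P$, let $e_D(x)$ be the endpoint of the ray from $x$ in the direction
$n$. Then $e_D:P\to(D,\rho_D)$ is an isometry, and in the metric $\sigma_x$ the
disk $D$ is the hemisphere centered at $e_D(x)$. If $\theta$ and $s$ denote the
distances from $e_D(x)$ in the metrics $\sigma_x$ and $\rho_D$ respectively,
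then
\begin{equation}\label{polar}
\sigma_x=\rho_D\cos\theta\qquad\text{and}\qquad\sin\theta=\tanh s
\qquad\text{on }D.
\end{equation}

Let $\Omega$ be a hyperbolic domain. We use the following standard facts, for
which see Epstein--Marden \cite{EM87} and \cite[Section 2]{BC10}. The boundary
$\chb$ of the convex hull $CH(\rs-\Omega)$ is a complete hyperbolic surface in
its path metric. (If the hull lies in a plane, $\chb$ is its double.) The map
$r$, which sends $z$ to the point where an expanding horoball at $z$ first
touches the hull, is continuous and onto. The vector $n_z=v_{r(z)}(z)$ is the
normal of a disk $D_z\subset\Omega$, whose plane $P_z$ is a {\em support
plane}. Conversely, if $D\subset\Omega$ is a round disk whose plane contains a
point $x$ of the hull, then $z=e_D(x)$ satisfies $r(z)=x$ and $D_z=D$.

The dome is locally planar outside a closed union of disjoint {\em bending
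lines}, which are geodesics of $\Ht$ with endpoints in $\partial\Omega$. A
support plane which meets a bending line contains it. The fiber $r^{-1}(x)$ is
a single point, unless $x$ lies on a bending line, when it may be an arc of a
$\sigma_x$-great circle of length at most $\pi$.

The {\em Thurston metric} $\tau(z)$ is the infimum of $\rho_D(z)$ over all
round disks with $z\in D\subset\Omega$. The next lemma is a form of
\cite[Lemma 3.5]{BC10}; see also Kulkarni--Pinkall \cite{KP}.

\begin{lemma}\label{extremal}
If $z\in\Omega$ and $n$ is the normal of a round disk in $\Omega$, then
$\la n,z\ra\le\la n_z,z\ra$, with equality only if $n=n_z$. In particular,
$$\tau(z)=\rho_{D_z}(z)=\sigma_{r(z)}(z).$$
\end{lemma}

\begin{proof}
Since $x=r(z)$ lies in the hull, $\la n,x\ra\le0$. So
$n=x\sinh a+m\cosh a$, where $a\ge0$ and $m$ is a unit vector at $x$. The
vector $z$ is a positive multiple of $x+n_z$, and
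$$\la n,x+n_z\ra=-\sinh a+\la m,n_z\ra\cosh a\le e^{-a}\le1=\la n_z,x+n_z\ra.$$
Equality forces $a=0$ and $m=n_z$.
\end{proof}

Since $\tau$ tends to infinity at $\partial\Omega$, the lemma shows that $r$ is
proper. Its fibers are connected, so {\em the pre-image under $r$ of a
connected set is connected}.

\section{Area estimates}\label{area}

Given a 1-Lipschitz path $\alpha:[0,L]\to\Ht$, we define a continuous conformal
metric on $\rs$ and its area by
$$\sigma_\alpha(\xi)=\max_{0\le t\le L}\sigma_{\alpha(t)}(\xi),\qquad
\Area(\sigma_\alpha)=\int_{\rs}\sigma_\alpha^2\,dA.$$
The same construction, applied to a convex set in place of a path, gives the
horospherical metric studied in \cite{BDMS}. Our upper bound for the area is in
the spirit of Crofton's formula.

\begin{lemma}\label{upper}
If $\alpha:[0,L]\to\Ht$ is 1-Lipschitz, then
$\Area(\sigma_\alpha)\le2\pi L+4\pi$.
\end{lemma}

\begin{proof}
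Write $f^+=\max\{f,0\}$. By (\ref{deriv}), for every $\xi$,
$$\sigma_\alpha(\xi)^2\le\sigma_{\alpha(0)}(\xi)^2+
2\int_0^L\la v_{\alpha(t)}(\xi),\alpha'(t)\ra^+\,\sigma_{\alpha(t)}(\xi)^2\,dt.$$
Integrate over $\rs$, and use the fact that $v\mapsto\la v,T\ra^+$ has integral
$\pi|T|$ over the unit sphere.
\end{proof}

For the lower bound we use the classical length--area method. We first estimate
the lengths of level sets of the Thurston distance.

\begin{lemma}\label{level}
Suppose that $z,w\in\Omega$ and that $\alpha$ is a 1-Lipschitz path in $\chb$
from $r(z)$ to $r(w)$. Let $u=d_\tau(z,\cdot)$ and $\ell=d_\tau(z,w)$. If
$0<a<\ell$, then
$$\int_{\{u=a\}}\frac{\sigma_\alpha^2}{\tau}\,d\mathcal H^1\ge
2\tanh(\min\{a,\ell-a\}).$$
\end{lemma}

\begin{proof}
Let $U=\{u<a\}$ and let $W$ be the component of $\{u>a\}$ containing $w$. The
connected set $r^{-1}(\alpha)\subset\Omega$ contains $z$ and $w$, so it
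contains a point $\zeta\in\partial W$. Then $u(\zeta)=a$. Since $d_\tau$ is a
path metric, $U$ is connected and $\zeta\in\overline U$.

Put $D=D_\zeta$, $x=r(\zeta)$ and $b=\min\{a,\ell-a\}$. For $0<s<b$, consider
the closed $\rho_D$-ball of radius $s$ about $\zeta$. It meets both $U$ and
$W$. It contains neither $z$ nor $w$, since $\tau\le\rho_D$ and both points
have Thurston distance at least $b$ from $\zeta$. Its boundary circle therefore
meets both of the connected sets $U$ and $W$, and so contains at least two
points at which $u=a$.

Let $\varphi=\sin\theta=\tanh s$ on $D-\{\zeta\}$, in the notation of
(\ref{polar}). We have shown that $\varphi$ takes every value in $(0,\tanh b)$
at least twice on $E=\{u=a\}\cap(D-\{\zeta\})$. Since $x$ lies on $\alpha$,
$$|d\varphi|=\sigma_x\cos\theta=\frac{\sigma_x^2}{\rho_D}\le
\frac{\sigma_\alpha^2}{\tau}.$$
The multiplicity inequality for Lipschitz maps (\cite[2.10.11]{federer},
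applied to small pieces of $E$) now gives
$$\int_E\frac{\sigma_\alpha^2}{\tau}\,d\mathcal H^1\ge
\int_E|d\varphi|\,d\mathcal H^1\ge
\int_0^1\#\left(E\cap\varphi^{-1}(t)\right)dt\ge2\tanh b.\qedhere$$
\end{proof}

\begin{prop}\label{lower}
In the situation of Lemma \ref{level}, if $\ell\ge2\cosh^{-1}(\pi)$, then
$$\Area(\sigma_\alpha)\ge2\ell+4\pi-2C_0.$$
\end{prop}

\begin{proof}
Let $R=\cosh^{-1}(\pi)$. The set $\{u<R\}$ contains the open $\rho_{D_z}$-ball
of radius $R$ about $z$. By (\ref{polar}), this ball has $\mu_{r(z)}$-area
$2\pi(1-1/\cosh R)=2\pi-2$. So $\{u<R\}$ has $\sigma_\alpha$-area at least
$2\pi-2$. The same holds for $\{u>\ell-R\}$, which contains the corresponding
ball about $w$.

The function $u$ is locally Lipschitz, with $|du|\le\tau$ almost everywhere.
The coarea formula \cite[3.2.12]{federer} and Lemma \ref{level} give
\begin{align*}
\int_{\{R<u<\ell-R\}}\sigma_\alpha^2\,dA
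&\ge\int_R^{\ell-R}\int_{\{u=a\}}\frac{\sigma_\alpha^2}{\tau}\,d\mathcal H^1\,da
\ \ge\ 4\int_R^{\ell/2}\tanh a\,da\\
&=4\log\cosh(\ell/2)-4\log\pi\ \ge\ 2\ell-4\log(2\pi).
\end{align*}
The three sets are disjoint, and we add their areas.
\end{proof}

\section{Pairs of support planes}\label{pairs}

If $z,w\in\Omega$ and $n_z\ne n_w$, then, by Lemma \ref{extremal}, the function
$\xi\mapsto\la n_z-n_w,\xi\ra$ is positive at $z$ and negative at $w$. So
$n_z-n_w$ is spacelike, that is, $\la n_z,n_w\ra<1$. If also
$\la n_z,n_w\ra>-1$, then $P_z$ and $P_w$ meet in a geodesic, with exterior
dihedral angle $\cos^{-1}\la n_z,n_w\ra$. The first inequality below is a
variant of \cite[Lemma 3.1]{BC03}.

\begin{lemma}\label{two}
Suppose that $z,w\in\Omega$ and $\la n_z,n_w\ra=\cos\theta$, where
$0\le\theta<\pi$. Let $d=d_h(r(z),r(w))$. Then there is a point
$y\in P_z\cap P_w$ such that
$$d_h(r(z),y)+d_h(y,r(w))\le d\sec(\theta/2).$$
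Moreover,
$$d_\tau(z,w)\le\theta+d\sec(\theta/2).$$
\end{lemma}

\begin{proof}
If $\theta=0$, then $P_z=P_w$ and we take $y=r(z)$. Otherwise, the hull lies in
a wedge of interior angle $\pi-\theta$ bounded by $P_z$ and $P_w$, and $r(z)$
and $r(w)$ lie on its two faces. Let $a$ and $a'$ be their distances from the
edge, and let $h$ be the distance between their projections to the edge. Put
$$A=\cosh a\cosh a'\cosh h-1,\qquad B=\sinh a\sinh a',$$
so that $A\ge B\ge0$. Let $d'$ be the length of the shortest path from $r(z)$
to $r(w)$ in the boundary of the wedge, and let $y$ be a point where this path
meets the edge. Unfolding the two faces shows that $\cosh d'-1=A+B$, while
$$\cosh d-1=A+B\cos\theta\ge(A+B)\cos^2(\theta/2).$$
Thus $\sinh(d'/2)\le\sec(\theta/2)\sinh(d/2)$, and the convexity of $\sinh$ on
$[0,\infty)$ gives $d'\le d\sec(\theta/2)$.

Let $z'=e_{D_z}(y)$ and $w'=e_{D_w}(y)$. As $\tau\le\rho_D$ on every round disk
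$D\subset\Omega$, we have $d_\tau(z,z')\le d_h(r(z),y)$ and
$d_\tau(w',w)\le d_h(y,r(w))$. Join $z'$ to $w'$ by the $\sigma_y$-great circle
arc of length $\theta$. Each of its points has the form $e_D(y)$, where the
normal of $D$ is a non-negative combination of $n_z$ and $n_w$. Then
$D\subset D_z\cup D_w\subset\Omega$, so $\tau\le\rho_D=\sigma_y$ at that point.
Hence $d_\tau(z',w')\le\theta$.
\end{proof}

\section{Intersection number estimates for simply connected domains}\label{sc}

In this section $\Omega$ is simply connected, so $\chb$ is isometric to $\Hp$.
Let $\alpha$ be a geodesic arc in $\chb$ of length $L>0$ which is not contained
in a bending line. The support planes along $\alpha$ form a continuous
one-parameter family (see \cite[Section 4]{BC03} or \cite[Section 2]{BCY}).
Equivalently, $r^{-1}(\alpha)$ is the image of an embedding
$\zeta:[0,1]\to\Omega$ such that $r\circ\zeta$ traverses $\alpha$
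monotonically. We write $D(t)=D_{\zeta(t)}$ and $n(t)=n_{\zeta(t)}$. The
{\em intersection number}, or total bending, $i(\alpha)$ is the limit of the
sum of the exterior angles between consecutive support planes, as the mesh of a
partition of $[0,1]$ tends to zero.

We first show that a point which leaves the moving disk $D(t)$ never returns.
This reflects the familiar fact that the maximal disks of a simply connected
domain are arranged in a tree.

\begin{lemma}\label{noreturn}
If $t_0<t<t_1$, then $D(t_0)\cap D(t_1)\subset D(t)$.
\end{lemma}

\begin{proof}
We may assume that $D(t)$ differs from both $D(t_0)$ and $D(t_1)$. Replace $t$
by the least parameter in $(t_0,t]$ with the same disk. The family is then not
locally constant at $t$, so $r(\zeta(t))$ lies on a bending line $g$. The
circular arc $c=e_{D(t)}(g)$ passes through $\zeta(t)$ and is a crosscut of
$\Omega$. As $\Omega$ is simply connected, $\Omega-c$ has two components.

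We claim that $c$ separates $\zeta(t_0)$ from $\zeta(t_1)$. The set $r^{-1}(g)$
is either $c$ or a crescent containing $c$ which is bounded by two crosscuts
with the same endpoints. So each component of $\Omega-c$ contains points
outside $r^{-1}(g)$. The pre-images of the two components of $\chb-g$ are
connected and miss $c$, so they must lie in different components of $\Omega-c$.
Extend $\alpha$ to a geodesic arc $\alpha'$ whose endpoints are on opposite
sides of $g$. The arc $r^{-1}(\alpha')$ then has its endpoints in different
components of $\Omega-c$. It meets $c$ only at $\zeta(t)$, since $\alpha'$
meets $g$ once and $r$ maps $c$ injectively to $g$. This proves the claim.

For $j=0,1$, let
$$E_j=\{\xi\in D(t_j)\mid\la n(t_j)-n(t),\xi\ra>0\}.$$
This is an intersection of two open round disks, so it is connected, and it
contains $D(t_j)-D(t)$. By Lemma \ref{extremal}, it contains $\zeta(t_j)$. The
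same lemma shows that it misses $c$, since $n_\xi=n(t)$ for all $\xi\in c$.
Therefore $E_0$ and $E_1$ lie in different components of $\Omega-c$. In
particular, $D(t_0)-D(t)$ and $D(t_1)-D(t)$ are disjoint.
\end{proof}

We next bound the area lost by an observer who moves in a support plane.

\begin{lemma}\label{slide}
Suppose that $D$ is a round disk with plane $P$ and that $U\subset\rs$ is an
open set containing $D$. If $x,y\in P$, then
$$|\mu_x(U)-\mu_y(U)|\le\pi\,d_h(x,y).$$
\end{lemma}

\begin{proof}
By (\ref{deriv}), the derivative of $\mu_x(U)$ in the direction of a unit
vector $T$ tangent to $P$ is $2\int_U\la v_x,T\ra\,d\mu_x$. The hemisphere $D$
contributes nothing, by symmetry. On the opposite hemisphere, the positive and
negative parts of $\la v_x,T\ra$ each have integral $\pi/2$. So the derivative
lies in $[-\pi,\pi]$.
\end{proof}

\begin{prop}\label{anglesum}
Let $0=t_0<\cdots<t_N=1$, and suppose that
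$\la n(t_{j-1}),n(t_j)\ra=\cos\theta_j$, where $0\le\theta_j\le\delta<\pi$ for
all $j$. Then
$$\sum_{j=1}^N\theta_j\le\frac\pi2L\sec(\delta/2)+\pi.$$
\end{prop}

\begin{proof}
Let $x_j=r(\zeta(t_j))$ and $U_j=D(t_0)\cup\cdots\cup D(t_j)$. Lemma
\ref{noreturn} implies that
$$U_j-U_{j-1}=D(t_j)-D(t_{j-1}).$$
Let $y_j$ be the point given by Lemma \ref{two} for $\zeta(t_{j-1})$ and
$\zeta(t_j)$. In the metric $\sigma_{y_j}$, the disks $D(t_{j-1})$ and $D(t_j)$
are hemispheres whose centers are $\theta_j$ apart, so
$$\mu_{y_j}(U_j)-\mu_{y_j}(U_{j-1})=2\theta_j.$$
We apply Lemma \ref{slide} to $U_{j-1}$ between $x_{j-1}$ and $y_j$, and to
$U_j$ between $y_j$ and $x_j$. This gives
$$\mu_{x_j}(U_j)-\mu_{x_{j-1}}(U_{j-1})\ge
2\theta_j-\pi\sec(\delta/2)\,d_h(x_{j-1},x_j).$$
Now sum over $j$, noting that $\mu_{x_0}(U_0)=2\pi$, $\mu_{x_N}(U_N)\le4\pi$
and $\sum d_h(x_{j-1},x_j)\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bending}]
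Since $n(t)$ is uniformly continuous, we may let $\delta\to0$ in Proposition
\ref{anglesum} as the mesh of the partition tends to zero.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{small}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ be a shortest path in $\chb$ from $r(z)$ to $r(w)$, parameterized
by arc length. Let $L$ be its length and let $\ell=d_\tau(z,w)$. If
$\ell<2\cosh^{-1}(\pi)$, then $\ell<2\log(2\pi)<C_0$. Otherwise, Lemma
\ref{upper} and Proposition \ref{lower} give
$$2\ell+4\pi-2C_0\le\Area(\sigma_\alpha)\le2\pi L+4\pi.$$
In either case, $\ell\le\pi L+C_0$.

Now let $\Omega$ be simply connected. If $L=0$ or $\alpha$ lies in a bending
line, then $r(w)\in P_z$. The point $e_{D_z}(r(w))$ lies within Thurston
distance $L$ of $z$ and in the same fiber of $r$ as $w$. Fibers have Thurston
length at most $\pi$, by Lemma \ref{extremal}, so $\ell\le L+\pi$.

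In the remaining case, fix $\delta\in(0,\pi)$ and choose a partition as in
Proposition \ref{anglesum} such that $z$ and $w$ are among the points
$\zeta(t_j)$. Lemma \ref{two} gives
$$\ell\le L\sec(\delta/2)+\sum_j\theta_j\le
\left(1+\frac\pi2\right)L\sec(\delta/2)+\pi,$$
and we let $\delta\to0$.
\end{proof}

For Theorem \ref{small}, we apply Lemma \ref{two} directly, unless $n_z$ and
$n_w$ are almost opposite. In that case we insert a support plane which makes
equal angles with $P_z$ and $P_w$, a device used in the proof of
\cite[Theorem 3.1]{BCY}.

\begin{proof}[Proof of Theorem \ref{small}]
If $L\ge1$, then $\pi L+C_0\le\pi+\sqrt L+5L$, and Theorem \ref{main} applies.
The case $L=0$ follows by taking a limit, so suppose that $0<L<1$. Let
$$m=n_z+n_w\qquad\text{and}\qquad q=\la m,m\ra=2+2\la n_z,n_w\ra.$$

\medskip\noindent{\bf Case 1:} $q\ge L$. Then $\la n_z,n_w\ra=\cos\theta$ with
$0\le\theta<\pi$, and $\sqrt q=2\cos(\theta/2)\le\pi-\theta$. By Lemma
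\ref{two},
$$d_\tau(z,w)\le\pi-\sqrt q+\frac{2L}{\sqrt q}\le\pi+\sqrt L.$$

\medskip\noindent{\bf Case 2:} $q<L$. Let $\alpha$ be a shortest path in $\chb$
from $r(z)$ to $r(w)$. The continuous function
$\zeta\mapsto\la n_\zeta,n_z-n_w\ra$ is non-negative at $z$ and non-positive at
$w$. So the connected set $r^{-1}(\alpha)$ contains a point $\zeta$ at which
$\la n_\zeta,n_z\ra$ and $\la n_\zeta,n_w\ra$ have a common value $k$. Let
$x=r(\zeta)$, $L_1=d_h(r(z),x)$ and $L_2=d_h(x,r(w))$, so that $L_1+L_2\le L$.
Since $x$ lies within $L_1$ of $P_z$ and within $L_2$ of $P_w$,
$$|\la m,x\ra|\le\sinh L_1+\sinh L_2\le\sinh L\le1.18L.$$
The projection of $m$ to the tangent space at $x$ has squared length
$q+\la m,x\ra^2$, and $2k=\la n_\zeta,m\ra$. So the Cauchy--Schwarz inequality
gives $4k^2\le L+(1.18L)^2$. In particular,
$$2|k|\le\sqrt L+1.18L,\qquad k^2\le0.6L\qquad\text{and}\qquad|k|<0.775.$$
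Let $\psi=\cos^{-1}(k)$. Then $\sec^2(\psi/2)=2/(1+k)<9$. The power series of
$\sin^{-1}$ shows that $\sin^{-1}|k|\le|k|+(\frac\pi2-1)k^2$, so
$$2\psi\le\pi+2|k|+1.2k^2\le\pi+\sqrt L+1.9L.$$
Applying Lemma \ref{two} to the pairs $(z,\zeta)$ and $(\zeta,w)$, we conclude
that
$$d_\tau(z,w)\le2\psi+3L\le\pi+\sqrt L+5L.$$

The matching lower bound for the supremum is supplied by Proposition
\ref{triangle} below, since $\epsilon\tan\epsilon=L$ implies that
$\epsilon=\sqrt L+O(L^{3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conseq}]
The Schwarz lemma gives $\rho\le\tau$, which proves the first statement. For
the second, write $S=\Omega/\Gamma$, where $\Omega$ is a component of the
domain of discontinuity and $\Gamma$ is its stabilizer. The corresponding
boundary component of the convex core is $\chb/\Gamma$, and $\Omega$ is simply
connected if $S$ is incompressible. The metrics are $\Gamma$-invariant and $r$
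is equivariant. So we may apply the upper bounds to $z$ and $\gamma(w)$ and
take the infimum over $\gamma\in\Gamma$.
\end{proof}

\section{Triangles and logarithmic spirals}\label{examples}

We now use the upper half-space model $\Ht=\mathbb C\times(0,\infty)$. The
Thurston metric dominates the quasihyperbolic metric (\cite{KP}, see also
\cite[Theorem 3.3]{BC10}). So, by M\"obius invariance,
\begin{equation}\label{ferrand}
\tau\ge\frac{|p-q|}{|\xi-p|\,|\xi-q|}\,|d\xi|\qquad
\text{for all }p,q\in\rs-\Omega.
\end{equation}
When $q=\infty$, the right-hand side is $|d\xi|/|\xi-p|$. In that case the
Thurston distance between two points is at least the angle they subtend at $p$.

\subsection{Triangles}

The square root in Theorem \ref{small} already appears in the exterior of a
thin isosceles triangle.

\begin{prop}\label{triangle}
If $0<\epsilon\le\pi/4$, then there are a hyperbolic domain $\Omega$ and points
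$z,w\in\Omega$ such that
$$d_{\chb}(r(z),r(w))\le\epsilon\tan\epsilon\qquad\text{and}\qquad
d_\tau(z,w)\ge\pi+\epsilon.$$
\end{prop}

\begin{proof}
Let $p=e^{i\epsilon/2}\tan\epsilon$, let $T$ be the closed Euclidean triangle
with vertices $0$, $p$ and $\bar p$, and let $\Omega=\mathbb C-T$. Put
$z=p+ie^{i\epsilon/2}$ and $w=\bar z$. The vertical plane through $0$ and $p$
is a support plane which contains the geodesic from $p$ to $\infty$. It follows
that $r(z)=(p,1)$, and similarly $r(w)=(\bar p,1)$. The horizontal segment
joining these points lies in $\chb$ and has length
$2\sin(\epsilon/2)\tan\epsilon\le\epsilon\tan\epsilon$.

Every path in $\Omega$ from $z$ to $w$ contains a real point $\xi\notin T$.
Notice that $\arg z=\frac{\pi-\epsilon}2$ and
$\arg(z-p)=\frac{\pi+\epsilon}2$. If $\xi<0$, then $z$ and $\xi$ subtend the
angle $\frac{\pi+\epsilon}2$ at $0$. Otherwise $\xi>{\rm Re}(p)$, so
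$-\frac\pi2<\arg(\xi-p)<0$, and $z$ and $\xi$ subtend an angle of at least
$\frac{\pi+\epsilon}2$ at $p$. In both cases (\ref{ferrand}) gives
$d_\tau(z,\xi)\ge\frac{\pi+\epsilon}2$. By symmetry,
$d_\tau(w,\xi)=d_\tau(z,\xi)$, and the result follows.
\end{proof}

\subsection{Logarithmic spirals}

Epstein and Markovic \cite{EM05} used complements of logarithmic spirals to
disprove the $K=2$ conjecture. We use the same family of domains, with the
pitch chosen to suit our problem.

\begin{prop}\label{spiral}
There is a simply connected hyperbolic domain in which (\ref{qi}) fails for
$K=2.4533$ and every value of $C$.
\end{prop}

\begin{proof}
Let $a=6/5$, let $y\in(0,\pi/2)$ satisfy $(\pi-y)\tan y=a\tanh a$, and put
$$b=\pi-y,\qquad c=\frac{\cos y}{\cosh a},\qquad\omega=a+ib.$$
Numerically, $0.3433<y<0.3434$, so $b>2.798$ and $0.52<c<0.5201$. Let $S$ be
the open strip between the lines $\pm i\pi+\mathbb R\omega$. The exponential
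map takes $S$ conformally onto a simply connected domain $\Omega$, the
complement of a logarithmic spiral. This domain is invariant under
$\xi\mapsto1/\xi$ and under the flow $g_t(\xi)=e^{\omega t}\xi$.

We first bound distances in the dome from above. Consider the convex set
$$E=\{X+iY\mid |Y|<\pi/2,\ \log\cosh X-\log\cos Y<-\log c\}.$$
It contains $0$ and is symmetric about $0$. The point $a-iy=-i\pi+\omega$ lies
on $\partial E$, and the normal vector $(\tanh a,-\tan y)$ at this point is
orthogonal to $(a,b)$. So both boundary lines of $S$ are tangent to $E$, and
$E\subset S$. Hence $\Omega$ contains the round disk
$$\exp(E)=\{\xi\mid|\xi|^2-2c^{-1}{\rm Re}(\xi)+1<0\}.$$
The point $x_0=(c,\sqrt{1-c^2})$ lies on the plane of this disk, so its orbit
$g_t(x_0)$ avoids the interior of the convex hull. The orbit has constant
hyperbolic speed $\sqrt{(a^2+c^2b^2)/(1-c^2)}$. Nearest point projection to the
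hull is 1-Lipschitz and commutes with $g_t$. Therefore, as $t\to\infty$,
\begin{equation}\label{spiralup}
d_{\chb}(r(1),r(e^{\omega t}))\le t\sqrt{\frac{a^2+c^2b^2}{1-c^2}}+O(1).
\end{equation}

We now bound the Thurston distance from below. The maximum over $p$ and $q$ of
the right-hand side of (\ref{ferrand}) is Ferrand's metric \cite{ferrand}.
Write its pull-back to $S$ as $\lambda(Z)|dZ|$. The function $\log\lambda$ is
continuous and is a supremum of harmonic functions, so it is subharmonic. It is
invariant under $Z\mapsto Z+t\omega$ and $Z\mapsto-Z$. Thus it is an even
convex function of the signed distance to $\mathbb R\omega$, and so
$\lambda\ge\lambda(0)$ on $S$. Taking $p=e^{a-iy}$ and $q=1/p$, we find that
$$\lambda(0)\ge\left|\coth\left(\frac{a-iy}2\right)\right|=
\sqrt{\frac{1+c}{1-c}}.$$
Consequently,
\begin{equation}\label{spirallow}
d_\tau(1,e^{\omega t})\ge t\sqrt{a^2+b^2}\,\sqrt{\frac{1+c}{1-c}}.
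\end{equation}

Letting $t\to\infty$ in (\ref{spiralup}) and (\ref{spirallow}), we see that
(\ref{qi}) can only hold if
$$K\ge(1+c)\sqrt{\frac{a^2+b^2}{a^2+c^2b^2}}\ge
1.52\sqrt{\frac{1.44+(2.798)^2}{1.44+(0.5201)^2(2.798)^2}}>2.4533.\qedhere$$
\end{proof}

\subsection{The best constants}

\begin{proof}[Proof of Corollary \ref{best}]
In the slit plane $\mathbb C-(-\infty,0]$ we have $r(i)=r(-i)=(0,1)$, while
$d_\tau(i,-i)\ge\pi$ by (\ref{ferrand}). So $K'(C)$ is infinite for $C<\pi$.
The rest of (2), and all of (3), follow from Theorem \ref{main} and Proposition
\ref{spiral}.

Letting $\epsilon\to0$ in Proposition \ref{triangle} shows that $K(C)$ is
infinite for $C\le\pi$. If $\eta>0$, then $\sqrt L\le\eta+\frac L{4\eta}$, so
Theorem \ref{small} gives
$$K(\pi+\eta)\le\frac1{4\eta}+5.$$
If $\eta\le\pi/8$, then Proposition \ref{triangle} with $\epsilon=2\eta$ gives
$$K(\pi+\eta)\ge\frac12\cot(2\eta)=\frac1{4\eta}+O(\eta).$$
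This proves (1).
\end{proof}

\end{document}
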